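\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\entropy}{\mathfrak{h}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Subgraph Entropy and Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected metric graph of rank $r \geq 3$ and entropy $1$ has an edge whose
complement has entropy at least $1 - \frac{1}{r-1}$. This gives a short proof of the Bers lemma
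for graphs due to Aougab, Clay and Hamed, and confirms their conjecture that its constant can be
taken to converge to $1$ as the rank grows. The proof consists of integrating one differential
inequality over the graph.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bers \cite{Bers} says that a closed hyperbolic surface can be cut into pairs of pants
along curves whose lengths are bounded in terms of the genus. Topology enters the usual proof
through the Gauss--Bonnet formula. Motivated by the thermodynamic metrics on Outer Space studied
in \cite{PS,ACR}, Aougab, Clay and Hamed recast Bers' theorem as the existence of a proper
subsurface of definite entropy, and proved the following counterpart for graphs.

\begin{theorem}[{\cite[Theorem~1.2]{ACH}}]\label{thm:ACH}
Let $r \geq 3$. There exists $C_r > 0$ such that every metric graph of rank $r$ and entropy $1$
contains a proper subgraph of entropy at least $C_r$.
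\end{theorem}

Their proof stretches one edge to infinity and writes the resulting loss of entropy as an integral
involving a family of equilibrium measures. Roses are treated first. The general case is then
argued by contradiction, using a reduction to graphs with a short loop at each vertex, a bound on
equilibrium measures for such graphs, and an estimate for barbells. We give a direct argument that
treats all graphs at once, keeps the metric fixed, and produces an explicit constant.

\begin{theorem}\label{thm:main}
Let $G$ be a finite connected graph of rank $r \geq 3$, and let $\ell$ be a length function with
$\entropy_G(\ell) = 1$. Then $G$ has an edge $e_0$ such that $G' = G - e_0$ satisfies
\[
\entropy_{G'}\bigl(\ell|_{G'}\bigr) \geq 1 - \frac{1}{r-1}.
\]
\end{theorem}

Theorem~\ref{thm:ACH} follows with $C_r = \frac{r-2}{r-1}$. These constants are at least
$\frac12$ and converge to $1$, which proves Conjecture~1.4 of \cite{ACH}. (References to
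\cite{ACH} are to the arXiv version.) We do not determine the optimal constants; see
Remark~\ref{rem:sharp}.

Here is the idea. A Perron--Frobenius eigenvector assigns a mass $M$ to each point of $G$, and
tells us what fraction $q$ of that mass lies ahead as we travel along an edge. This fraction
increases as we go, and its total increase over all edges is $r-1$, whatever the metric. This is
our substitute for the Gauss--Bonnet formula. We delete an edge on which $M$ attains its minimum,
and compare $q$ with the analogous fraction for the subgraph.

The ingredients have precedents. The description of entropy by a Perron--Frobenius eigenvector is
used in \cite{ACH}, and earlier by Lim \cite{Lim} and Kapovich--Nagnibeda \cite{KN}. The function
$M$ is the graph version of the total mass of the Patterson--Sullivan measures
\cite{Patterson,Sullivan}, although we need none of that theory. The series in Lemma~\ref{lem:p}
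is a generating function for paths, of the kind Kim--Lim \cite{KL} use to compute the effect of
adding an edge. The comparison \eqref{eq:key} is a first-order form of Picone's identity
\cite{Picone}, applied to a power of $M$; taking powers of positive solutions is a familiar device
in the study of Hardy inequalities, see for instance \cite{DFP}. Finally, Shokrieh--Wu \cite{SW}
prove a Gauss--Bonnet formula for a different family of measures on metric graphs.

\subsection*{Outline of Paper}
Section~\ref{sec:prelim} fixes notation and recalls how entropy is read off from a matrix.
Section~\ref{sec:extend} constructs the functions that we compare, and Section~\ref{sec:proof}
carries out the comparison.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard, and our notation mostly agrees with that of \cite{ACH}.

\subsection{Graphs}
Graphs are finite, and may have loops, multiple edges and vertices of any valence. We write $V$
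for the vertices and $E$ for the directed edges. The edge $e \in E$ runs from $o(e)$ to $\tau(e)$,
its reverse is $\bar e$, and $E_+ \subset E$ is a choice of one orientation for every edge. The
\emph{rank} of a connected graph is the rank of its fundamental group, namely
$\abs{E_+} - \abs{V} + 1$. The subgraph $G - e$ is obtained by deleting $e$ and $\bar e$ and
keeping all vertices. It may be disconnected.

A \emph{length function} assigns a number $\ell(e) = \ell(\bar e) > 0$ to each edge. We parametrize
$e$ by $[0,\ell(e)]$, starting from $o(e)$, so that the point $t$ of $e$ is the point
$\ell(e) - t$ of $\bar e$. A \emph{circuit} is a sequence of edges $\gamma = (e_1,\dots,e_n)$ with
$o(e_{i+1}) = \tau(e_i)$ and $e_{i+1} \neq \bar e_i$ for all $i$ modulo $n$. Its length is
$\ell(\gamma) = \sum_i \ell(e_i)$.

\subsection{Entropy}
Let $N(t)$ count the circuits of length at most $t$. The \emph{entropy} $\entropy_G(\ell)$ is the
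growth rate $\limsup_{t\to\infty} \frac1t \log N(t)$, taken to be $0$ if there are no circuits.
For $s > 0$, let $A_{G,s\ell}$ be the nonnegative matrix that acts on $\bv \in \RR^E$ by
\begin{equation}\label{eq:A}
(A_{G,s\ell}\,\bv)(e) = \exp(-s\ell(e)) \sum_{o(e') = \tau(e),\ e' \neq \bar e} \bv(e').
\end{equation}
We write $\spec$ for the spectral radius. The next lemma is well known (compare \cite{Lim,PS}). We
include a proof to make clear that it needs no irreducibility.

\begin{lemma}\label{lem:spec}
Let $h = \entropy_G(\ell)$. Then $\spec(A_{G,s\ell}) < 1$ for all $s > h$. If $h > 0$, then
$\spec(A_{G,h\ell}) = 1$.
\end{lemma}

\begin{proof}
With $A = A_{G,s\ell}$ we have $\sum_\gamma \exp(-s\ell(\gamma)) = \sum_{n \geq 1} \tr(A^n)$, where
$\gamma$ ranges over all circuits. The left side converges for $s > h$ and diverges for
$0 < s < h$. The right side converges if and only if $\spec(A) < 1$. Indeed, if it converges, then
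$\sum_{n\geq 1} \tr(A^n) z^n = \sum_i \lambda_i z/(1-\lambda_i z)$ is bounded for $\abs{z} < 1$,
so every eigenvalue $\lambda_i$ has $\abs{\lambda_i} < 1$; the converse is clear. Both claims
follow, the second by continuity of the spectral radius in $s$.
\end{proof}

The only result we quote is the weak form of the Perron--Frobenius theorem
\cite[Theorem~8.3.1]{HJ}: for a nonnegative square matrix $A$, there is a nonzero nonnegative
vector $\bv$ with $A\bv = \spec(A)\bv$.

\section{Extending Vectors Along Edges}\label{sec:extend}

In this section we describe one construction and apply it twice. Let $s > 0$ and let
$\bv \in \RR^E$ be nonnegative. For $e \in E$ and $0 \leq t \leq \ell(e)$, set
\begin{equation}\label{eq:def}
M_e(t) = \bv(e)\exp(st) + \bv(\bar e)\exp\bigl(s(\ell(e)-t)\bigr),
\qquad
q_e(t) = \frac{\bv(e)\exp(st)}{M_e(t)}.
\end{equation}
Note that $M_e(t) = M_{\bar e}(\ell(e)-t)$, and that $M_e$ is either identically zero or
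everywhere positive. In the second case $q_e$ is defined, takes values in $[0,1]$, and direct
computation gives
\begin{equation}\label{eq:ode}
M_e' = s(2q_e - 1)M_e, \qquad q_e' = 2s\,q_e(1-q_e), \qquad q_e(\ell(e)) = 1 - q_{\bar e}(0).
\end{equation}
Put $\bw(e) = \exp(-s\ell(e))$. If $\bv = A_{G,s\ell}\,\bv + c\,\bw$ for a constant $c$, then by
\eqref{eq:A} the $\bar e$--coordinate of this equation says that
\begin{equation}\label{eq:vertex}
M_e(0) = c + \sum_{o(e') = o(e)} \bv(e').
\end{equation}

The case $c = 0$ will be used for the whole graph.

\begin{lemma}\label{lem:q}
Suppose that $G$ is connected and $\entropy_G(\ell) = 1$. There are a continuous function
$M \colon G \to \RR$ with minimum value $1$ and functions $q_e \colon [0,\ell(e)] \to [0,1]$ such
that, for every edge $e$ and vertex $x$,
\[
M_e' = (2q_e-1)M_e, \qquad q_e' = 2q_e(1-q_e), \qquad q_e(\ell(e)) = 1 - q_{\bar e}(0), \qquad
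\sum_{o(e) = x} q_e(0) = 1,
\]
where $M_e$ is the restriction of $M$ to $e$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:spec} and the Perron--Frobenius theorem give a nonzero nonnegative $\bv$ with
$\bv = A_{G,\ell}\,\bv$. Apply \eqref{eq:def} with $s = 1$. By \eqref{eq:vertex}, $M_e(0)$ depends
only on $o(e)$, so the $M_e$ fit together to form a continuous function $M$ on $G$. It is positive
on some edge, hence on all adjacent edges, and hence on all of $G$. Rescale $\bv$ so that
$\min M = 1$. The first three identities are \eqref{eq:ode}, and the last follows from
\eqref{eq:vertex} with $c = 0$.
\end{proof}

The case $c = 1$ will be used for the subgraph.

\begin{lemma}\label{lem:p}
Let $G'$ be any graph with a length function $\ell$, and let $s > \entropy_{G'}(\ell)$. There are
functions $p_e \colon [0,\ell(e)] \to [0,1]$ such that, for every edge $e$ and vertex $x$ of $G'$,
\[
p_e' = 2s\,p_e(1-p_e), \qquad p_e(\ell(e)) = 1 - p_{\bar e}(0), \qquad
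\sum_{o(e) = x} p_e(0) \leq 1.
\]
\end{lemma}

\begin{proof}
Let $A = A_{G',s\ell}$. By Lemma~\ref{lem:spec}, the series $\bv = \sum_{n \geq 0} A^n \bw$
converges. Its sum is positive and satisfies $\bv = A\bv + \bw$. Let $p_e$ be the quotient in
\eqref{eq:def} for this vector, and use \eqref{eq:ode} and \eqref{eq:vertex} with $c = 1$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $M$ and $q_e$ from Lemma~\ref{lem:q}, and let $\kappa(e) = q_e(\ell(e)) - q_e(0)$ be the
increase of $q_e$ along $e$. Since the values $q_e(0)$ add up to $1$ at each vertex, we have the
promised Gauss--Bonnet formula:
\begin{equation}\label{eq:GB}
\sum_{e \in E_+} \kappa(e) = \sum_{e \in E_+} \bigl(1 - q_{\bar e}(0) - q_e(0)\bigr)
= \abs{E_+} - \abs{V} = r - 1.
\end{equation}

Choose $e_0 \in E_+$ and $t_0 \in [0,\ell(e_0)]$ with $M_{e_0}(t_0) = 1$, and let $G' = G - e_0$.
We may assume that $\entropy_{G'}(\ell|_{G'}) < 1$. Fix $s$ with
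$\entropy_{G'}(\ell|_{G'}) < s < 1$, and take functions $p_e$ on the edges of $G'$ from
Lemma~\ref{lem:p}. Set $p_{e_0}(0) = p_{\bar e_0}(0) = 0$, and for each $e \in E$ define
\[
b(e) = M(o(e))^{2s}\bigl(p_e(0) - q_e(0)\bigr).
\]
At each vertex the $p_e(0)$ add up to at most $1$ and the $q_e(0)$ add up to exactly $1$. Therefore
\begin{equation}\label{eq:boundary}
\sum_{e \in E} b(e) \leq 0.
\end{equation}

Now consider an edge $e$, abbreviate $M_e$ and $q_e$ to $M$ and $q$, and let $p$ be any solution of
$p' = 2sp(1-p)$ on a subinterval of $[0,\ell(e)]$. Then $sq' - p' = 2s(q-p)(1-q-p)$, and so
\begin{equation}\label{eq:key}
\begin{aligned}
\bigl(M^{2s}(q-p)\bigr)'
 &= M^{2s}\bigl(2s(2q-1)(q-p) + (sq' - p') + (1-s)q'\bigr) \\
 &= M^{2s}\bigl(2s(q-p)^2 + (1-s)q'\bigr) \\
 &\geq (1-s)q',
\end{aligned}
\end{equation}
where the last step uses $M \geq 1$, $q' \geq 0$ and $0 < s < 1$.

For $e \in E_+$ other than $e_0$, integrate \eqref{eq:key} over $e$ with $p = p_e$. The function
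$M^{2s}(q-p)$ equals $-b(e)$ at $t = 0$ and $b(\bar e)$ at $t = \ell(e)$, so
\begin{equation}\label{eq:kept}
(1-s)\kappa(e) \leq b(e) + b(\bar e).
\end{equation}
On $e_0$, integrate \eqref{eq:key} using the constant solutions $p = 0$ on $[0,t_0]$ and $p = 1$ on
$[t_0,\ell(e_0)]$. (Either interval may be a single point.) As $M_{e_0}(t_0) = 1$, this gives
\begin{equation}\label{eq:deleted}
(1-s)\kappa(e_0) \leq \bigl(q_{e_0}(t_0) + b(e_0)\bigr) + \bigl(b(\bar e_0) + 1 - q_{e_0}(t_0)\bigr)
= 1 + b(e_0) + b(\bar e_0).
\end{equation}
Adding \eqref{eq:deleted} to all the inequalities \eqref{eq:kept}, and applying \eqref{eq:GB} and
\eqref{eq:boundary}, we obtain
\[
(1-s)(r-1) \leq 1.
\]
Letting $s$ decrease to $\entropy_{G'}(\ell|_{G'})$ proves the theorem. \qed

\begin{remark}\label{rem:sharp}
The rose with $r$ petals of equal length shows that
$C_r \leq \log(2r-3)/\log(2r-1)$, which differs from $1$ by a quantity of order $1/(r\log r)$. So
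the loss $1/(r-1)$ in Theorem~\ref{thm:main} is optimal up to a factor of order $\log r$.

In rank $3$, consider the complete graph $K_4$ with all edges of length $\log 2$, which has entropy
$1$. Deleting any edge leaves a theta graph whose arcs have lengths
$(\ell_1,\ell_2,\ell_3) = (\log 2, \log 4, \log 4)$. The positive vector with value
$1/(1+\exp(s\ell_i))$ on both orientations of the $i$th arc is fixed by the matrix \eqref{eq:A}
when these three values add up to $1$, that is, when $y = 2^s$ satisfies $y^3 = y + 2$. The theta
graph therefore has entropy $0.605\ldots$, and the optimal $C_3$ lies between $\frac12$ and this
number. In particular, it is smaller than the value $\log 2/\log 3 = 0.630\ldots$ proposed as the
extreme case in the introduction of \cite{ACH}.
\end{remark}

\end{document}
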